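\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\J}{\mathcal J}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title{\bf Kontsevich--Penner models and free fields\\ with arbitrary twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexandrov expressed the constraints of the Kontsevich--Penner model through two free bosons, one of them twisted. We solve the corresponding $W(\mathfrak{gl}_n)$-constraints for every $n$, every twist, all charges, and every dilaton shift that distinguishes the $n$ sheets. If there is a nonzero solution, the solutions are parametrized by power series in $g$ variables, where $g$ is the arithmetic genus of a spectral curve, and linear combinations of multi-component KP tau-functions are dense among them. Each generalized Kontsevich model with rational $V'$, unbounded at infinity, and any number of Penner terms is determined by such constraints. Conversely, if the solution is unique, then each connected component of the spectral curve is the curve of one of these models, up to a polynomial automorphism of the plane.
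\end{abstract}

\section*{Introduction}

Intersection theory on moduli spaces of surfaces with boundary, begun by Pandharipande, Solomon and Tessler \cite{PST}, was related in \cite{A1,A2,ABT} to the Kontsevich--Penner model
\begin{equation}\label{KP}
\tau_N=\det(\Lambda)^N\,\mathcal C^{-1}\int[d\Phi]\,
\exp\Big(-\Tr\Big(\frac{\Phi^3}{6}-\frac{\Lambda^2\Phi}{2}+N\log\Phi\Big)\Big),
\end{equation}
where $\mathcal C$ is the normalization of Kontsevich's integral. Alexandrov proved that $\tau_N$ is determined by a system of Virasoro and cubic constraints \cite{A2}. He then showed that this system consists of modes of the $W^{(3)}$ algebra, realized by one twisted and one untwisted boson, and announced an $r$-spin version \cite{A3}.

Borot, Bouchard, Chidambaram, Creutzig and Noshchenko \cite{BBCCN} recognized these constraints as a higher Airy structure and built analogs in which $n$ bosons are twisted by an $(n-1)$-cycle. Borot, Kramer and Sch\"uler \cite{BKS} gave sufficient conditions for other twists, and related the constraints to topological recursion on singular curves such as $u(u^r-x)=0$. These works select dilaton shifts for which there is exactly one solution. They leave open what happens for a general shift, and how far the description by matrix integrals extends.

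Here we answer both questions for the constraints of the type found in \cite{A3}, which say that the $W$-currents applied to a function have no negative powers of $x$. The twist and the charges are arbitrary. We assume only that the $n$ sheets have pairwise different dilaton shifts.
\begin{itemize}
\item A nonzero solution exists exactly when the shift comes from a plane curve and the charges add up to zero on each connected component of this curve. A solution is then freely determined by its restriction to $g$ of the times, and can be approximated to any order by linear combinations of tau-functions that solve the constraints (Lemma \ref{curve} and Theorem \ref{main}). No parameter has to be generic.
\item The integrals
\begin{equation}\label{GKP}
Z=\int[d\Phi]\,\prod_{j=1}^m\det(\Phi-a_j)^{N_j}\,
\exp\Tr\big(V(\Phi)-\Lambda^r\Phi\big),
\end{equation}
with $V'$ any rational function having a pole of order $r\ge1$ at infinity, are determined by such constraints (Theorem \ref{matrix}). The result of \cite{A3} is the case of cubic $V$ with $m=1$.
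\item Up to polynomial automorphisms of the plane, the curves of these integrals are the only connected curves for which the solution is unique (Theorem \ref{class}).
\end{itemize}
We do not treat coinciding shifts, or constraints that allow poles at finite $x$. We also make no claim about an intersection-theoretic meaning of the new solutions.

Several ingredients have a history. That Kac--Schwarz operators \cite{KS} lead to $W$-constraints goes back to \cite{FKN,AvM}, and to \cite{vdL} for several components. We prove this step by a determinantal argument of the kind used in \cite{BBE}. The Virasoro constraints of the one-matrix model are known to leave an arbitrary function undetermined \cite{AMM}. For relations with isomonodromic tau-functions see \cite{GM}, and \cite{BR} for the model \eqref{KP}. The proof of Theorem \ref{class} adapts to curves the rank estimates of Arinkin \cite{Ar}; Dou\c cot \cite{Do} studied a similar reduction for connections with a single Stokes circle. The main new step is the construction in Section \ref{S4}, which produces enough tau-functions for every value of the parameters.

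Section \ref{S1} defines the constraints and recovers those of \cite{A3}. Section \ref{S2} recalls the facts we need about the multi-component KP hierarchy. Sections \ref{S3} and \ref{S4} describe all solutions. Section \ref{S5} treats the matrix integrals and Section \ref{S6} proves the converse. Section \ref{S7} gives a cut-and-join recursion.

\section{Open intersection numbers and twisted free fields}\label{S1}

A \emph{twist} is a list of cycle lengths $r_1,\dots,r_\ell\ge1$ with sum $n$. Put
\[
K=\C((x^{-1})),\qquad H=\bigoplus_{\alpha}\C((z_\alpha^{-1})),\qquad
x=z_\alpha^{r_\alpha}\ \text{ on the summand }\alpha .
\]
A \emph{sheet} $i$ is a cycle $\alpha$ together with one of the $r_\alpha$ values $z_i$ of $x^{1/r_\alpha}$. Thus $f\in H$ gives $n$ Puiseux series $f_i(x)$. Degrees are taken in $x$, we set $\deg f=\max_i\deg f_i$, and $H_{\le d}$, $H_{<d}$ are the corresponding subspaces. We write $\res$ for the coefficient of $x^{-1}$ and $\langle f,f'\rangle=\res\sum_if_if'_i$.

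Choose \emph{charges} $N_\alpha\in\C$ and introduce times $t_{\alpha,k}$, $k\ge1$, with derivatives $\p_{\alpha,k}$. The current on a sheet $i$ of the cycle $\alpha$ is
\[
J_i(x)=\frac1{r_\alpha x}\Big(N_\alpha+\sum_{k\ge1}\big(k\,t_{\alpha,k}z_i^k+z_i^{-k}\p_{\alpha,k}\big)\Big).
\]
For a set $S$ of sheets, $J_S=\prod_{i\in S}J_i$ is defined by Wick's rule. The contraction of two different sheets of the cycle $\alpha$ is $z_iz_j/(r_\alpha x(z_i-z_j))^2$, and different cycles have no contraction. Given a \emph{dilaton shift} $y\in H$, let
\[
\R(u,x)=\prod_{i=1}^n(u-y_i-J_i)=\sum_S(-1)^{|S|}J_S\prod_{j\notin S}(u-y_j).
\]
This series contains only integer powers of $x$. Its coefficients in $u$ are the generators of $W(\mathfrak{gl}_n)$ at central charge $n$ in a twisted Fock module \cite{FL,BBCCN}. We study the constraints
\begin{equation}\label{con}
\big(\R(u,x)\big)_-\,\tau=0,\qquad \tau\in\C[[t]],
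\end{equation}
where the subscript selects the negative powers of $x$.

Terms of $y$ of degree at most $-1$ are inessential. The term $x^{-1}$ changes the charges, and the lower terms conjugate $\R$ by the exponential of a linear form in $t$. So the assumption that the sheets have different shifts reads
\begin{equation}\label{D}
\deg(y_i-y_j)>-1\qquad\text{for } i\ne j .
\end{equation}
It is in force throughout.

To recover \cite{A3}, take the twist $(2,1)$, the charges $(N,-N)$ and $y=(-z_1/2,0)$. Let $\J_i=y_i+J_i$, where $\J_3$ is the untwisted current, and put
\[
\J_o=\frac{\J_1-\J_2}{\sqrt2},\qquad \J_e=\frac{\J_1+\J_2-2\J_3}{\sqrt6},\qquad
v=u-\frac{\J_1+\J_2+\J_3}3 .
\]
The only contraction is $-1/(16x^2)$, so $\R={:}v^3-v\mathcal L-\mathcal M{:}$ with
\[
\mathcal L=\frac12{:}\Big(\J_o^2+\frac1{8x^2}+\J_e^2\Big){:}\,,\qquad
\mathcal M=\frac1{\sqrt6}{:}\Big(\J_e\Big(\J_o^2+\frac1{8x^2}\Big)-\frac13\J_e^3\Big){:}\,.
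\]
The coefficient of $u^2$ in \eqref{con} says that $t_{2,k}$ enters $\tau$ only through $t_{1,2k}-t_{2,k}$. On such functions $v$ is multiplication by a series without negative powers of $x$. Hence the remaining constraints are $\mathcal L_-\tau=\mathcal M_-\tau=0$. At $t_{2,k}=0$ the currents $\J_o,\J_e$ are those of \cite{A3}, and these are exactly the constraints of that paper.

\section{Multi-component KP and Kac--Schwarz operators}\label{S2}

A subspace $W\subset H$ lies in the \emph{big cell} if $H=W\oplus H_{<0}$. It then has a unique basis $w_{\alpha,k}\in z_\alpha^k+H_{<0}$, $k\ge0$, whose coefficients are the \emph{affine coordinates} of $W$. Let $\tau_W$ be the charge zero component of its $\ell$-component KP tau-function, normalized by $\tau_W(0)=1$.

A point $p$ is a cycle $\alpha$ with a formal value $z=z(p)$ of the coordinate $z_\alpha$. For points $p,q$ on cycles $\alpha,\beta$ put
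\begin{gather*}
G(p,q)=\sum_{k\ge0}w_{\beta,k}(p)\,z(q)^{-k-1}=\frac{\delta_{\alpha\beta}}{z(q)-z(p)}+G^{\rm reg}(p,q),\\
j(p)=\sum_{k\ge1}\big(kt_{\alpha,k}z^{k-1}+z^{-k-1}\p_{\alpha,k}\big).
\end{gather*}
We use three standard consequences of the boson--fermion correspondence \cite{KvdL}. The first is Wick's formula
\begin{equation}\label{wick}
\big(j(p_1)\cdots j(p_m)\tau_W\big)(0)=\det\big(G(p_a,p_b)\big)_{a,b=1}^m ,
\end{equation}
with $G^{\rm reg}$ in place of $G$ on the diagonal. The other two are
\begin{equation}\label{flow}
\tau_W(t+t')=\tau_W(t)\,\tau_{e^{\xi}W}(t'),\qquad
\tau_{\gamma W}=e^{\sum h_{\alpha,k}t_{\alpha,k}}\,\tau_W,
\end{equation}
where $\xi=\sum t_{\alpha,k}z_\alpha^k$ and $\gamma=\exp\sum h_{\alpha,k}z_\alpha^{-k}/k$. The Taylor coefficients of $\tau_W$ are polynomials in the affine coordinates, and these formulas hold over any commutative $\C$-algebra.

Define the Kac--Schwarz operator
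\[
\nabla=\p_x-y-\frac{\nu}{x},\qquad
\nu=\frac{N_\alpha+(r_\alpha-1)/2}{r_\alpha}\ \text{ on the summand }\alpha .
\]
We call a point $W$ of the big cell \emph{stable} if $xW\subset W$ and $\nabla W\subset W$.

\begin{proposition}\label{KSprop}
If $W$ is stable, then $\tau_W$ satisfies \eqref{con}.
\end{proposition}

\begin{proof}
We may keep finitely many times and take them nilpotent. Then $e^\xi W$ is stable for the shift $y+\p_x\xi$, and $\p_x\xi$ is the part of the current that contains the times. By \eqref{flow} it is therefore enough to prove the claim at $t=0$, over an arbitrary coefficient ring.

Write $w_a$ for the $n$ vectors $w_{\alpha,k}$ with $k<r_\alpha$. Comparing leading terms gives
\[
W=\bigoplus_a\C[x]\,w_a,\qquad H_{<0}=\bigoplus_a x^{-1}\C[[x^{-1}]]\,w_a .
\]
Let $w(x)$ be the matrix with entries $(w_a)_i$. The projection onto $W$ along $H_{<0}$ has kernel $G$. It also replaces each coordinate in the basis $w_a$ by its polynomial part. Equating the two kernels, we get
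\[
G\big(p_i(x),p_j(\tilde x)\big)\,z_j'(\tilde x)=\frac{\big(w(\tilde x)^{-1}w(x)\big)_{ji}}{\tilde x-x},
\]
where $p_i(x)$ is the point with coordinate $z_i(x)$ and a prime denotes the derivative. Now let $\tilde x\to x$, and use
\[
\frac{z'(\tilde x)}{z(\tilde x)-z(x)}=\frac1{\tilde x-x}+\frac{1-r}{2rx}+O(\tilde x-x)
\qquad\text{for } z=x^{1/r}.
\]
The matrix $G(p_i,p_j)z_j'$, with regularized diagonal, is thus the transpose of $-w^{-1}w'+\operatorname{diag}\frac{r_\alpha-1}{2r_\alpha x}$.

Since $J_i=z_i'\,j(p_i)+N_\alpha/(r_\alpha x)$, formula \eqref{wick} and the expansion of a determinant in principal minors give
\[
(\R\,\tau_W)(0)=\det\big(u-\Theta+w^{-1}w'\big),\qquad \Theta=\operatorname{diag}(y_i+\nu_i/x).
\]
The condition $\nabla W\subset W$ says that $w'-w\Theta=Aw$ for a polynomial matrix $A(x)$. So the determinant equals $\det(u+A(x))$, which has no negative powers of $x$.
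\end{proof}

\section{Constraints and the spectral curve}\label{S3}

Regard $\mu\in F=\C[\p_{\alpha,k}]$ as the functional $\mu(\tau)=(\mu\tau)(0)$. Then $\C[[t]]$ is the dual of $F$, and operators act on $F$ from the right. Give $t_{\alpha,k}$ and $\p_{\alpha,k}$ the weight $k/r_\alpha$. The coefficient of $x^{-|S|-d}$ in $J_S$ raises the weight in $F$ by $d$.

\begin{lemma}\label{curve}
If \eqref{con} has a nonzero solution, then $\prod_i(u-\tilde y_i)\in\C[x,u]$ for some $\tilde y\in y+H_{\le-1}$.
\end{lemma}

\begin{proof}
Take a homogeneous $\mu$ of least weight with $\mu(\tau)=1$. By minimality, $c_S=\mu(J_S\tau)$ has degree at most $-|S|$. By \eqref{con},
\[
P=\mu(\R\tau)=\sum_S(-1)^{|S|}c_S\prod_{j\notin S}(u-y_j)
\]
lies in $\C[x,u]$, and it is monic in $u$. Substitute $u=y_i+v/x$ and divide by $x^{-1}\prod_{j\ne i}(y_i-y_j)$. By \eqref{D}, the result is $v-\text{const}$ plus a polynomial in $v$ with coefficients of negative degree. Hensel's lemma gives a root $v\in\C[[z_i^{-1}]]$. Doing this for one sheet of each cycle and taking conjugates gives $n$ distinct roots $\tilde y_i$ of $P$.
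\end{proof}

As terms in $H_{\le-1}$ are inessential, we assume from now on that
\[
P(x,u)=\prod_i(u-y_i)\in\C[x,u].
\]
The \emph{spectral curve} $C=\{P=0\}$ is reduced, with coordinate ring $\A=\C[x,y]\subset H$. Let $\bar C$ be its completion by one smooth point for each branch at infinity, that is, for each cycle. Then $\A\cap H_{\le0}=H^0(\bar C,\mathcal O)$ is spanned by the idempotents of the connected components of $C$. Put
\[
g=\dim H^1(\bar C,\mathcal O)=\dim H/(\A+H_{\le0}).
\]
The form $\Omega=dx/P_u=-du/P_x$ generates the dualizing sheaf on $C$. For connected $C$ its orders at infinity add up to $2g-2$, so
\begin{equation}\label{genus}
2g-2=\sum_{i\ne j}\deg(y_i-y_j)-n-\ell .
\end{equation}

The leading terms of elements of $\A$ span a graded ring $\B\subset\bigoplus_\alpha\C[z_\alpha]$, which has codimension $g$ in positive degrees. Choose $g$ monomials $z_\alpha^k$, $k\ge1$, that span a complement in positive degrees. We call them \emph{gaps}, and denote the corresponding times by $s=(s_1,\dots,s_g)$.

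\begin{theorem}\label{main}
If the sum of the charges on some connected component of $C$ is not zero, then \eqref{con} has only the zero solution. Otherwise:
\begin{enumerate}
\item[(a)] Setting all times except $s_1,\dots,s_g$ to zero is an isomorphism from the space of solutions onto $\C[[s_1,\dots,s_g]]$.
\item[(b)] Every solution agrees, up to any prescribed weight, with a finite linear combination of solutions $\tau_W$ with $W$ stable.
\end{enumerate}
In particular, the solution is unique up to a factor exactly when $g=0$, and it is then a multi-component KP tau-function.
\end{theorem}

For example, the curve $u(u^r-x^q)=0$ with $r,q$ coprime has $g=(r+1)(q-1)/2$ by \eqref{genus}. The model \eqref{KP} corresponds to $r=2$, $q=1$.

\begin{proof}
For $f\in\A$ define
\begin{equation}\label{Wf}
\widehat W_f=-\res\sum_i\frac{f_i\,\R(y_i,x)}{P_u(x,y_i)}
=\res\sum_if_i\sum_{S\ni i}\frac{J_S}{\prod_{j\in S\setminus\{i\}}(y_j-y_i)} .
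\end{equation}
Let $B\in K[u]$ have degree less than $n$. By Lagrange interpolation, $\sum_iy_i^kB(y_i)/P_u(x,y_i)$ is the coefficient of $u^{n-1}$ in the remainder of $u^kB$ modulo $P$. Hence $B\in\C[x,u]$ if and only if $\res\sum_if_iB(y_i)/P_u(x,y_i)=0$ for all $f\in\A$. Apply this to $B=\mu((\R-P)\tau)$ for all $\mu$. We see that \eqref{con} is equivalent to $\widehat W_f\tau=0$ for all $f\in\A$. So the solutions form the dual space of $F/I$, where $I=\sum_fF\,\widehat W_f$.

The terms of \eqref{Wf} with $|S|=1$ give $\langle f,J\rangle$. Here $\langle z_\alpha^k,J\rangle$ equals $\p_{\alpha,k}$ for $k>0$ and $N_\alpha$ for $k=0$. In every other term the denominator has degree greater than $1-|S|$, by \eqref{D}. Such a term raises the weight by strictly less than $\deg f$.

If $f$ is the idempotent of a connected component, then $\widehat W_f$ is the sum of the charges on that component plus terms that lower the weight in $F$. Applying a functional of least weight that is nonzero on $\tau$ proves the first assertion.

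If $\deg f>0$, the part of $\widehat W_f$ of highest weight is obtained from the leading term of $f$ by replacing $z_\alpha^k$ with $\p_{\alpha,k}$. These derivatives and the $\p_{s_1},\dots,\p_{s_g}$ span all the $\p_{\alpha,k}$. Induction on the weight gives
\begin{equation}\label{span}
F=\C[\p_s]+I ,
\end{equation}
and the coefficients in this reduction are polynomials in the charges.

In the next section we show that no nonzero $\mu\in\C[\p_s]$ vanishes on all $\tau_W$ with $W$ stable. By Proposition \ref{KSprop} these functions are solutions, so the sum \eqref{span} is direct. This is (a). Moreover, the $\tau_W$ have no common kernel in $F/I$. They therefore span the dual of each finite-dimensional subspace of $F/I$, which is (b).
\end{proof}

\section{Construction of the tau-functions}\label{S4}

\begin{proposition}\label{exist}
Suppose that the charges add up to zero on each connected component of $C$. For each nonzero $\mu\in\C[\p_s]$ there is a stable $W$ with $\mu(\tau_W)\neq0$.
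\end{proposition}

The ring $\A$ and the set of gaps split over the connected components. A direct sum of stable spaces is stable, and its tau-function is the product. So we may assume that $C$ is connected, which means that the part of $\B$ of degree zero is $\C$.

We rescale $x$ so that $\A$ degenerates to $\B$, and deform a $\B$-module into a stable space. Let $L=r_1\cdots r_\ell$, let $\rho$ be the substitution $z_\alpha\mapsto\ep^{-L/r_\alpha}z_\alpha$, and put $Y=\ep^{-L}\rho(y)$. Then
\[
\rho\,\nabla\rho^{-1}=\ep^L(\p_x-Y-\nu/x).
\]
By \eqref{D}, the series $1/(Y_i-Y_j)$ for $i\ne j$ contains only positive powers of $\ep$.

\paragraph{Step 1: the starting point.}
For nonzero $f\in\A$ put $f^\ep=\ep^{L\deg f}\rho(f)\in H[[\ep]]$. Let $\A^\ep$ be the $\ep$-adic closure of the $\C[\ep]$-span of these elements. It is a ring. A basis of $\A$ whose leading terms form a basis of $\B$ gives a topological basis of $\A^\ep$, so $\A^\ep/\ep\A^\ep=\B$. The coefficients of the powers of $\ep$ in an element of $\A^\ep$ are Laurent polynomials, and can be evaluated at any point $z_\alpha=c\ne0$.

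Take an integer $d>0$ such that $\B$ contains all monomials of degree at least $d$. Choose $\dim\B_{<d}$ points with nonzero coordinates such that evaluation at these points is bijective on $\B_{<d}$. Let $\mathfrak a\subset\A^\ep$ and $\bar{\mathfrak a}\subset\B$ be the ideals of elements vanishing at all of them. Evaluation on $\A^\ep$ is onto, because it is onto modulo $\ep$. Hence $\mathfrak a/\ep\mathfrak a=\bar{\mathfrak a}$. Also $\B=\bar{\mathfrak a}\oplus\B_{<d}$, so $H=\bar{\mathfrak a}\oplus H_{<d}$. It follows that
\[
W_0=x^{-d}\mathfrak a\quad\text{satisfies}\quad H[[\ep]]=W_0\oplus H_{<0}[[\ep]].
\]
Thus $W_0$ lies in the big cell over $\C[[\ep]]$. We have $xW_0\subset W_0$ and $YW_0\subset W_0[\ep^{-1}]$.

Let $\bar W_0=x^{-d}\bar{\mathfrak a}$ be its reduction modulo $\ep$. The chosen points are smooth points of $\operatorname{Spec}\B$, so the ideal $\bar{\mathfrak a}$ is invertible. Therefore
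\begin{equation}\label{mult}
\{f\in H:\ f\bar W_0\subset\bar W_0\}=\B .
\end{equation}

\paragraph{Step 2: the linear problem.}
Let $E=\operatorname{End}_K(H)$. Writing its elements as matrices indexed by the sheets gives $E=H\oplus E'$, where $H$ is the diagonal part and $E'$ the off-diagonal part. Let $E_+\subset E[[\ep]]$ consist of the maps that preserve $W_0$. In the basis $w_a$ of $W_0$, chosen as in the proof of Proposition \ref{KSprop}, these are the matrices over $\C[x][[\ep]]$. The reduction $\bar E_+\subset E$ consists of the maps that preserve $\bar W_0$. It is its own orthogonal complement for the form $\res\tr(ee')$.

Let $H'\subset H_{<-1}$ be the subspace orthogonal to the gaps. We claim that
\begin{equation}\label{lin}
E'+H'+\bar E_+=\{e\in E:\ \res\tr e=0\}.
\end{equation}
Every linear functional on $E/(E'+H')=H/H'$ has the form $e\mapsto\res\tr(fe)$, with $f$ in the sum of $H_{\le0}$ and the span of the gaps. If it vanishes on $\bar E_+$, then $f\in\bar E_+\cap H$, which is $\B$ by \eqref{mult}. By the choice of the gaps, $f$ is then a constant. This proves \eqref{lin}.

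\paragraph{Step 3: the deformation.}
Fix $h\in\C^g$, and choose $\eta^h\in H_{<-1}$ whose pairings with the gaps are $h_1,\dots,h_g$. Our unknowns are $v\in E'[[\ep]]$ and $\eta\in\eta^h+H'[[\ep]]$. Define $U\in1+\ep E'[[\ep]]$ by $U_{ij}=v_{ij}/(Y_i-Y_j)$ for $i\ne j$, so that $[Y,U]=v$. Let $\p_0$ be the connection on $H[[\ep]]$ that kills the $w_a$. It preserves $W_0$. We have
\[
U^{-1}(\p_x-Y-\nu/x-\eta)\,U=\p_0-Y+\mathcal E,
\]
where
\[
\mathcal E=U^{-1}(\p_x-\nu/x-\eta)\,U-\p_0-U^{-1}v\ \in E[[\ep]].
\]
We will arrange that $\mathcal E\in E_+$.

First, $\res\tr\mathcal E=0$ for all $v$ and $\eta$. Indeed, $\tr(U^{-1}v)=\tr(U^{-1}YU-Y)=0$. Neither $(\log\det U)'$ nor $\tr\eta$ has a residue. Finally, $\tr(\p_x-\p_0)=(\log\det w)'$ has residue $\deg\det w=\sum_\alpha(r_\alpha-1)/2$, and this cancels $\sum_i\nu_i$ because $\sum_\alpha N_\alpha=0$.

Second, adding $\ep^kv_k$ to $v$ and $\ep^k\eta_k$ to $\eta$ changes $U$ by $O(\ep^{k+1})$. So it changes $\mathcal E$ by $-\ep^k(v_k+\eta_k)+O(\ep^{k+1})$.

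Start with $v=0$, $\eta=\eta^h$ and $k=0$. Suppose that $\mathcal E\in E_++\ep^ke+O(\ep^{k+1})$ with $e\in E$. Then $\res\tr e=0$, so \eqref{lin} gives $e=v_k+\eta_k+e_+$. Since $e_+$ lifts to $E_+$, the correction $(v_k,\eta_k)$ puts $\mathcal E$ in $E_++O(\ep^{k+1})$. The corrections converge $\ep$-adically, and in the limit $\mathcal E\in E_+$.

\paragraph{Step 4: return to complex coefficients.}
Let $\gamma=\exp\sum_{\alpha,k}\langle z_\alpha^k,\eta\rangle z_\alpha^{-k}/k$, so that $\gamma'=-\eta\gamma$. The space $W_1=\gamma UW_0$ lies in the big cell over $\C[[\ep]]$. It is preserved by $x$, and $\p_x-Y-\nu/x$ maps it into $W_1[\ep^{-1}]$. Hence $W=\rho^{-1}W_1$ is a stable point over the field $\C((\ep))$.

A Taylor coefficient of weight $\delta$ of $\tau_W$ is $\ep^{-L\delta}$ times that of $\tau_{W_1}$. Let $\mu_0$ be the part of $\mu$ of highest weight, and let $\delta$ be this weight. Since $U\equiv1$ modulo $\ep$, formula \eqref{flow} gives
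\[
\ep^{L\delta}\mu(\tau_W)\big|_{\ep=0}=\big(\mu_0(\p_s+h)\,\tau_{\bar W_0}\big)(0).
\]
The right side is a polynomial in $h$. Because $\tau_{\bar W_0}(0)=1$, its part of highest weight is $\mu_0(h)$. So we can choose $h$ with $\mu(\tau_W)\ne0$.

Stability is a countable system of polynomial equations over $\C$ in the countably many affine coordinates, and $\mu(\tau_W)$ is a polynomial in these coordinates. We have found a solution with $\mu(\tau_W)\neq0$ in an extension field of $\C$. As $\C$ is uncountable, the Nullstellensatz holds for countably generated $\C$-algebras, and gives such a solution over $\C$. This proves Proposition \ref{exist} and completes the proof of Theorem \ref{main}. \qed

\section{Generalized Kontsevich--Penner models}\label{S5}

Let $V'$ be a rational function with a pole of order $r\ge1$ at infinity. Let $a_1,\dots,a_m$ be distinct points that include all its finite poles. Let $r_j$ be the order of the pole at $a_j$, and put $r_j=1$ if $V'$ is regular there. Consider the curve
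\begin{equation}\label{std}
\big(V'(u)-x\big)\prod_{j=1}^m(u-a_j)^{r_j}=0 .
\end{equation}
It consists of the graph of $V'$ and of the lines $u=a_j$ for those $a_j$ that are not poles. Each line meets the graph once and transversally, so the curve is connected and $g=0$.

We number the cycles from $0$ to $m$. The cycle $0$ has length $r$, and on it $y$ grows like $x^{1/r}$. On the cycle $j$, of length $r_j$, we have $y\to a_j$. If $r_j\ge2$, then $y-a_j$ has a nonzero leading term of degree $-1/r_j$. So \eqref{D} holds. Take arbitrary $N_1,\dots,N_m\in\C$ and $N_0=-\sum_jN_j$, and put
\[
\kappa_\alpha=z_\alpha^{-N_\alpha}\Big(\frac{dz_\alpha}{dx}\Big)^{1/2}e^{-\int y\,dx},
\qquad\text{so that}\qquad \kappa_\alpha^{-1}\,\p_x\,\kappa_\alpha=\nabla .
\]

Let $\lambda_a$ be the eigenvalues of $\Lambda$, and let $\Delta$ denote the Vandermonde determinant. As usual for generalized Kontsevich models \cite{GKM}, we expand \eqref{GKP} for large $\Lambda$ at the saddle point $\Phi=y(\Lambda)$ given by the cycle $0$. We divide it by $\Delta(\lambda)\Delta(\lambda^r)^{-1}\prod_a\kappa_0(\lambda_a)$, and by the constant that makes the leading term equal to $1$. For $V=4u^3/3$, $m=1$, $a_1=0$ and $N_1=-N$, the substitution $\Phi\to-\Phi/2$ turns it into \eqref{KP}.

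\begin{theorem}\label{matrix}
For the curve \eqref{std} and all $N_1,\dots,N_m\in\C$, the constraints \eqref{con} have exactly one solution with $\tau(0)=1$. It is an $(m+1)$-component KP tau-function. At $t_{0,k}=\frac1k\Tr\Lambda^{-k}$ and $t_{j,k}=0$ for $j\ge1$, it equals the normalized integral \eqref{GKP}.
\end{theorem}

\begin{proof}
The first two assertions follow from Theorem \ref{main}. By \eqref{span}, the Taylor coefficients of $\tau$ are polynomials in the $N_j$. The same is true of the expansion of the normalized integral. So we may assume the $N_j$ generic.

For $f\in\mathcal O=\C[u,(u-a_1)^{-1},\dots,(u-a_m)^{-1}]$ consider the formal integrals
\[
\mathcal I_\alpha(f)=\kappa_\alpha^{-1}\int f(u)\prod_j(u-a_j)^{N_j}e^{V(u)-xu}\,du .
\]
If $\alpha=0$ or $r_\alpha\ge2$, we use the Gaussian expansion at the saddle point $u=y$. The factor $e^{V(y)-xy}$ is a constant times $e^{-\int y\,dx}$, and the Gaussian integral contributes $(dy/dx)^{1/2}$. Hence $\mathcal I_\alpha(f)\in\C((z_\alpha^{-1}))$, and up to a constant its leading term is that of
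\[
f(y)\,z_\alpha^{N_\alpha}\Big(\frac{dy}{dz_\alpha}\Big)^{1/2}\prod_j(y-a_j)^{N_j}.
\]
If $\alpha=j\ge1$ and $r_j=1$, we expand the integrand at $a_j$ and integrate termwise by the rule
\[
\int(u-a_j)^be^{-x(u-a_j)}du=\Gamma(b+1)\,x^{-b-1}.
\]
For generic $N_j$ these Gamma factors are finite and nonzero.

In all cases we obtain the following. If $f$ grows exactly like $u^k$ at infinity, then $\mathcal I_0(f)$ begins with a nonzero multiple of $z_0^k$. If $f$ has order exactly $k$ at $a_j$, then $\mathcal I_j(f)$ begins with a nonzero multiple of $z_j^{-k-1}$. By the partial fraction decomposition, the image $W$ of $\mathcal I=(\mathcal I_0,\dots,\mathcal I_m)$ lies in the big cell. Moreover, $w_{0,k}$ is the image of a polynomial of degree $k$.

Differentiation in $x$ and integration by parts give
\[
\nabla\mathcal I(f)=-\mathcal I(uf),\qquad
x\,\mathcal I(f)=\mathcal I\Big(f'+V'f+\sum_j\frac{N_jf}{u-a_j}\Big).
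\]
So $W$ is stable, and $\tau=\tau_W$ by Proposition \ref{KSprop}.

By \eqref{wick}, the restriction of $\tau_W$ to the times $t_{0,k}$ is the KP tau-function of the space $\mathcal I_0(\C[u])$. In Miwa variables this is a constant multiple of $\det\big(\mathcal I_0(u^{b-1})(\lambda_a)\big)/\Delta(\lambda)$. The Harish-Chandra--Itzykson--Zuber formula identifies this ratio with the normalized integral \cite{GKM}.
\end{proof}

For example, Kontsevich's cubic integral with $m$ Penner terms at distinct points is determined by $W(\mathfrak{gl}_{m+2})$-constraints with the twist $(2,1,\dots,1)$.

\section{Spectral curves of genus zero}\label{S6}

\begin{theorem}\label{class}
A connected spectral curve has $g=0$ if and only if a polynomial automorphism of $\C^2$ takes it to a curve \eqref{std}. Consequently, for a shift that comes from a curve $C$, the solutions of \eqref{con} form a one-dimensional space exactly when every connected component of $C$ is of this kind and has total charge zero.
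\end{theorem}

The second sentence follows from the first and Theorem \ref{main}. The ``if'' part of the first is clear, because $\bar C$ does not depend on coordinates.

For the converse we need curves that are not monic in $u$. For any reduced $P$, with $n=\deg_uP$ and $m=\deg_xP$, write
\[
P=Q(x)\prod_{i=1}^n\big(u-y_i(x)\big)=\tilde Q(u)\prod_{j=1}^m\big(x-x_j(u)\big),
\]
with Puiseux series at $x=\infty$ and at $u=\infty$ respectively. Then
\begin{equation}\label{mn}
m=\deg Q+\sum_i\max(\deg y_i,0),\qquad n=\deg\tilde Q+\sum_j\max(\deg_ux_j,0).
\end{equation}
Call the curve \emph{separated} if \eqref{D} holds and $\deg_u(x_i-x_j)>-1$ for all bounded roots $x_i\ne x_j$. A spectral curve is separated, since it has no bounded roots $x_j$.

\begin{lemma}
Separation is preserved by the exchange of $x$ and $u$, and by the maps $u\mapsto u-p(x)$ with $p$ a polynomial.
\end{lemma}

\begin{proof}
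For the exchange we must exclude unbounded roots $x_i\ne x_j$ with $x_i-x_j=O(1/u)$. Such roots have the same leading term. Their inverse functions would be two roots of type $y$ whose difference has the order of
\[
(x_i-x_j)\,\frac{du}{dx},\quad\text{that is, of}\quad (x_i-x_j)\,\frac ux=O(1/x).
\]
This contradicts \eqref{D}.

The map $u\mapsto u-p(x)$ does not change the differences $y_i-y_j$. The new bounded roots are the solutions of $\tilde x_j(u)=x_j(u+p(\tilde x_j))$ with $x_j$ bounded. Since $x_j'=o(1)$, the differences $\tilde x_i-\tilde x_j$ and $x_i-x_j$ have the same leading term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Let $C$ be connected with $g=0$. Use the maps of the lemma to make $n$ as small as possible. Then $m\ge n$, and this remains true after any map $u\mapsto u-p(x)$.

If $n=0$, then $C$ is a line and we are done. If $n=1$, exchange the variables. The curve becomes the graph $x=R(u)$ of a rational function together with some lines $u=a_j$. By connectedness these $a_j$ are not poles of $R$. Adding a large power of $u$ to $x$ gives the form \eqref{std}.

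Assume that $n\ge2$. We show that the orders of $\Omega$ on the branches at infinity have a nonnegative sum. This is a contradiction, since the sum is $2g-2=-2$.

\emph{Branches over $x=\infty$.} On a branch with $r$ sheets, one of which is $y_i$, we have
\[
\ord\Omega=r(\sigma_i-1)-1,\qquad \sigma_i=\deg Q+\sum_{j\ne i}\deg(y_i-y_j).
\]
By \eqref{D}, $\sigma_i-1>\deg Q-n$. We claim that also $\sigma_i>1$. Subtract from $u$ the terms of $y_i$ with nonnegative integer exponents. This does not change $\sigma_i$. Afterwards $e=\deg y_i$ is either negative (possibly $-\infty$) or positive and not an integer.

If $e<0$, then $\deg(y_i-y_j)>\max(\deg y_j,0)-1$ for each $j\ne i$. So \eqref{mn} gives $\sigma_i>m-(n-1)\ge1$.

Otherwise $e=k/l>0$ in lowest terms, with $l\ge2$. Let $b$ be the number of roots with the same leading term as $y_i$. Their conjugates give $lb$ roots of degree $e$, so $m\ge kb$ and $m\ge n\ge lb$. A root outside this group of $b$ satisfies $\deg(y_i-y_j)\ge\max(\deg y_j,0)$. Hence $\sigma_i\ge m-be-(b-1)$, and
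\[
\sigma_i-1\ge b\,\big(\max(k,l)-1-k/l\big)>0 .
\]
The last inequality holds because $l\ge2>1+k/l$ if $k<l$, while $k-k/l\ge k/2>1$ if $k>l$.

Orders are integers, so $\ord\Omega\ge r\max(0,\deg Q-n)$. The branches over $x=\infty$ thus contribute at least
\begin{equation}\label{inf}
n\max(0,\deg Q-n).
\end{equation}

\emph{Branches with $x\to a$ and $u\to\infty$.} Here $a$ is a root of $Q$, say of multiplicity $q$. Since $u^{-n}P\to Q$ as $u\to\infty$, exactly $q$ roots $x_j$ tend to $a$. In the rest of the proof the indices run over these roots. Put $e_j=\min(1,-\deg_u(x_j-a))$. Then
\begin{equation}\label{sume}
\sum_je_j\le n .
\end{equation}
Indeed, if $x-a$ does not divide $P$, then $0\le\deg_uP(a,u)=n+\sum_j\deg_u(x_j-a)$ by \eqref{mn}. If it does, apply the same formula to $P/(x-a)$. The restriction of this polynomial to $x=a$ has degree at least $1$, because $C$ is connected.

On a branch with $r$ sheets over $u=\infty$, one of which is $x_i$, the formula $\Omega=-du/P_x$ and \eqref{mn} give
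\[
\ord\Omega=r\sigma_i'-1,\qquad \sigma_i'=n-1+\sum_{j\ne i}\deg_u(x_i-x_j).
\]
If $q\le n$, then separation and $n\ge2$ give $\sigma_i'>0$, so $\ord\Omega\ge0$.

If $q>n$, we claim that $\sigma_i'>e_i(n-q)$. For $e_i=1$ this is immediate from separation. Otherwise write $e_i=k/l<1$ in lowest terms, and let $b$ be the number of roots for which $x_j-a$ has the same leading term as $x_i-a$. Conjugation gives $lb$ roots with $e_j=e_i$, so $n\ge kb\ge b$ by \eqref{sume}. Each of the other $q-b$ roots has $\deg_u(x_i-x_j)\ge-e_i$. Therefore
\[
\sigma_i'\ge n-b-(q-b)e_i=e_i(n-q)+(1-e_i)(n-b).
\]
The inequality is strict if $b\ge2$, and the last term is positive if $b=1$. This proves the claim.

As $re_i$ is an integer, we get $\ord\Omega\ge re_i(n-q)$. By \eqref{sume}, the branches over $a$ contribute at least $n(n-q)$.

Finally, let $c$ be the number of roots of $Q$ of multiplicity greater than $n$. If $c=0$, all contributions are nonnegative. If $c\ge1$, these multiplicities add up to at most $\deg Q$. Together with \eqref{inf}, the total is then at least $n^2(c-1)\ge0$.
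\end{proof}

\section{Cut-and-join description}\label{S7}

Suppose that $g=0$ and that the charges add up to zero on each connected component. For each $\alpha$ and $k\ge1$ there is an element $f_{\alpha,k}\in\A$ that lies in $z_\alpha^k+H_{\le0}$. Put
\[
\widehat D=\sum_{\alpha,k}\frac{k}{r_\alpha}\,t_{\alpha,k}\p_{\alpha,k},\qquad
\widehat{\mathcal W}=\widehat D-\sum_{\alpha,k}\frac{k}{r_\alpha}\,t_{\alpha,k}\widehat W_{f_{\alpha,k}} .
\]
The operator $\widehat{\mathcal W}$ is explicit by \eqref{Wf}, and the constraints give $\widehat D\tau=\widehat{\mathcal W}\tau$.

By the proof of Theorem \ref{main}, the part of $\widehat W_{f_{\alpha,k}}$ of highest weight is $\p_{\alpha,k}$. It cancels against $\widehat D$. Hence $\widehat{\mathcal W}=\sum_{d>0}\widehat{\mathcal W}_d$, where $\widehat{\mathcal W}_d$ raises the weight of a polynomial in $t$ by $d$. The homogeneous components of the normalized solution are therefore computed by
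\[
\tau^{(0)}=1,\qquad
\tau^{(\delta)}=\frac1\delta\sum_{0<d\le\delta}\widehat{\mathcal W}_d\,\tau^{(\delta-d)} .
\]
This extends the cut-and-join recursion of \cite{A2,A3} to all the models \eqref{GKP}, and to every other case in which the constraints have a unique solution.

\begin{thebibliography}{99}
\small
\bibitem{PST} R.~Pandharipande, J.~Solomon, R.~Tessler, \emph{Intersection theory on moduli of disks, open KdV and Virasoro}, arXiv:1409.2191.
\bibitem{A1} A.~Alexandrov, \emph{Open intersection numbers, matrix models and MKP hierarchy}, arXiv:1410.1820.
\bibitem{A2} A.~Alexandrov, \emph{Open intersection numbers, Kontsevich--Penner model and cut-and-join operators}, arXiv:1412.3772.
\bibitem{ABT} A.~Alexandrov, A.~Buryak, R.~Tessler, \emph{Refined open intersection numbers and the Kontsevich--Penner matrix model}, JHEP 03 (2017) 123.
\bibitem{A3} A.~Alexandrov, \emph{Open intersection numbers and free fields}, Nucl. Phys. B 922 (2017).
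\bibitem{BBCCN} G.~Borot, V.~Bouchard, N.~Chidambaram, T.~Creutzig, D.~Noshchenko, \emph{Higher Airy structures, $\mathcal W$ algebras and topological recursion}, arXiv:1812.08738.
\bibitem{BKS} G.~Borot, R.~Kramer, Y.~Sch\"uler, \emph{Higher Airy structures and topological recursion for singular spectral curves}, arXiv:2010.03512.
\bibitem{KS} V.~Kac, A.~Schwarz, \emph{Geometric interpretation of the partition function of 2D gravity}, Phys. Lett. B 257 (1991).
\bibitem{FKN} M.~Fukuma, H.~Kawai, R.~Nakayama, \emph{Infinite dimensional Grassmannian structure of two-dimensional quantum gravity}, Commun. Math. Phys. 143 (1992).
\bibitem{AvM} M.~Adler, P.~van Moerbeke, \emph{A matrix integral solution to two-dimensional $W_p$-gravity}, Commun. Math. Phys. 147 (1992).
\bibitem{vdL} J.~van de Leur, \emph{The $[n_1,n_2,\dots,n_s]$-th reduced KP hierarchy and $W_{1+\infty}$ constraints}, Theor. Math. Phys. 104 (1995).
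\bibitem{BBE} M.~Berg\`ere, G.~Borot, B.~Eynard, \emph{Rational differential systems, loop equation, and application to the $q$-th reductions of KP}, Ann. Henri Poincar\'e 16 (2015).
\bibitem{AMM} A.~Alexandrov, A.~Mironov, A.~Morozov, \emph{Partition functions of matrix models as the first special functions of string theory I}, Int. J. Mod. Phys. A 19 (2004).
\bibitem{GM} P.~Gavrylenko, A.~Marshakov, \emph{Free fermions, W-algebras and isomonodromic deformations}, arXiv:1605.04554.
\bibitem{BR} M.~Bertola, G.~Ruzza, \emph{The Kontsevich--Penner matrix integral, isomonodromic tau functions and open intersection numbers}, arXiv:1711.03360.
\bibitem{Ar} D.~Arinkin, \emph{Rigid irregular connections on $\mathbb P^1$}, arXiv:0808.0742.
\bibitem{Do} J.~Dou\c cot, \emph{Simplification of exponential factors of irregular connections on $\mathbb P^1$}, arXiv:2503.16102.
\bibitem{FL} V.~Fateev, S.~Lukyanov, \emph{The models of two-dimensional conformal quantum field theory with $Z_n$ symmetry}, Int. J. Mod. Phys. A 3 (1988).
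\bibitem{KvdL} V.~Kac, J.~van de Leur, \emph{The $n$-component KP hierarchy and representation theory}, J. Math. Phys. 44 (2003).
\bibitem{GKM} S.~Kharchev, A.~Marshakov, A.~Mironov, A.~Morozov, A.~Zabrodin, \emph{Towards unified theory of 2d gravity}, Nucl. Phys. B 380 (1992).
\end{thebibliography}

\end{document}
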